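\documentclass[10pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{convention}[thm]{Convention}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\kk}{\mathbf k}
\newcommand{\mc}{\mathcal}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\THH}{\mathrm{THH}}
\newcommand{\bH}{\mathbb H}
\newcommand{\tH}{\widehat H^\bullet}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\wt}{\widetilde}
\newcommand{\Ha}{\mathrm{Ha}}
\newcommand{\mov}{\mathrm{mov}}

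\title{A fixed point formula for Calabi--Yau field theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A co-inner product on an associative algebra makes ribbon graphs act on its Hochschild complex. For an algebra over $\F_p$ which lifts to the sphere spectrum, we show that the cyclotomic Frobenius carries the operation of a graph to the operation of each of its cyclic $p$-fold covers. This gives a closed formula for the partition function of a Calabi--Yau field theory on any surface with an automorphism of odd prime order $p$. In dimension three we deduce a von Staudt--Clausen congruence: the polar part of the genus $g$ free energy at a prime $p=2g+1$ is an explicit cubic expression in the Frobenius. We also show that higher genus partition functions detect the Hasse invariant, and we obtain a congruence modulo $3$ for the Euler characteristic.
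\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The subject of this paper is the action of surfaces of high genus on the Hochschild complex of an algebra with a co-inner product. In its simplest form, a co-inner product on an associative algebra $A$ is an element $c\in A\otimes A$ of degree $d$ such that
\begin{equation}\label{EQ:coinner}
(a\otimes b)\cdot c=\pm\, c\cdot(b\otimes a)\quad\text{for all }a,b\in A.
\end{equation}
Multiplication by $c$ cuts two strands labeled by $A$ and reconnects them crosswise. In this way each ribbon graph $\Gamma$ gives an operation $O_\Gamma$ on the Hochschild complex $\HH(A)$. Poirier and Tradler \cite{PT} proved that the dioperad $\mc V^{(d)}$ of symmetric co-inner products is Koszul. The resulting $\mc V^{(d)}_\infty$-algebras, or pre-Calabi--Yau algebras, carry chain level operations \cite{TZ}, which are parametrized by moduli spaces of surfaces \cite{KTV}. Our aim is to compute such operations.

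There are two main examples. The first is the algebra of chains on the based loop space of a closed oriented manifold, which leads to string topology. The second is a smooth and proper Calabi--Yau algebra of dimension $d$, such as the endomorphism algebra of a generator of the derived category of a Calabi--Yau variety. Here closed surfaces act as well, and give \emph{partition functions}
\[
Z_g\in H^{2d(g-1)}(\mc M_g).
\]
For $d,g\geq2$ this degree exceeds the virtual cohomological dimension $4g-5$ of $\mc M_g$ \cite{H}, so that $Z_g$ is a torsion class. For $d=3$ it nevertheless controls a number of interest in characteristic $0$. Following a proposal of Kontsevich (see \cite{D}), the genus $g$ \emph{free energy} is the integral of an extension of $Z_g$ to the stack $\Mbar_g$ of stable curves, and the torsion class contributes to its denominator.

Fix a prime $p$, and let $C$ be the cyclic group of order $p$. In Section \ref{SEC:prelim} we recall the operations $O_\Gamma$ and the Tate diagonal, and we define Frobenius maps $\Phi$ for an $\F_p$-algebra with a \emph{spherical lift}, i.e.\ a lift to a ring spectrum. Only the product has to be lifted, and not the co-inner product. Such a lift always exists in the first example, and it exists for every smooth projective variety over $\Z_p$ of dimension less than $p$.

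In Section \ref{SEC:covers} we compare a surface with its covers. Our first result applies to every unital $\mc V_\infty^{(d)}$-algebra with a spherical lift.

\begin{thm}\label{THM:intro1}
Let $\wt\Gamma\to\Gamma$ be a $C$-cover of ribbon graphs, possibly branched at vertices and faces. Then $O_{\wt\Gamma}^{tC}\circ\Phi=\Phi\circ O_\Gamma$, where $(-)^{tC}$ is the Tate construction.
\end{thm}

Now let $p$ be odd, and let $Z$ be the field theory of a smooth and proper Calabi--Yau algebra with a spherical lift. The spaces $\bH^j=\HH_{d-j}(A)$ form a graded commutative algebra, on which the surface of genus $h$ defines a functional $\langle-\rangle_h$. The preimage of the Calabi--Yau class under $\Phi$ determines a Laurent polynomial
\[
s(u)=\sum_i s_i\,u^{-i},\qquad s_i\in\bH^{2i}.
\]
Our main result expresses partition functions of all genera through this one invariant.

\begin{thm}\label{THM:intro2}
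Let $C$ act faithfully on a closed connected oriented surface $\Sigma$ of genus $g$, with quotient of genus $h$. Then
\[
Z_g|_{BC}=\lambda^d\cdot\Big\langle\prod_{x\in\Sigma^C}s(u_x)\Big\rangle_h\quad\text{in }H^{2d(g-1)}(BC;\F_p).
\]
Here $u_x$ is the Euler class of $T_x\Sigma$, and $\lambda$ is the Euler class of the non-invariant summand of $H_1(\Sigma;\R)$.
\end{thm}

Section \ref{SEC:consequences} contains applications. The principal one is an analog of the von Staudt--Clausen theorem. It concerns the largest prime which can occur in the denominator of a genus $g$ free energy.

\begin{thm}\label{THM:intro3}
Let $p=2g+1\geq5$ be prime. Let $Z$ be a field theory of dimension $3$ over $\Z_p$ whose reduction has a spherical lift and satisfies $\bH^{<0}=0$. Then $Z_g$ extends to a class in $H^{6g-6}(\Mbar_g;\Z_p)$, and every extension $\Omega$ satisfies
\[
p\int_{\Mbar_g}\Omega\ \equiv\ (-1)^{g+1}\Big\langle s_0^2s_3-s_0s_1s_2+\tfrac13s_1^3\Big\rangle_0\pmod p.
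\]
\end{thm}

We also obtain the following statements.

\begin{cor}\label{COR:intro}\quad
\begin{enumerate}
\item For the Fermat quintic threefold, the right-hand side in Theorem \ref{THM:intro3} is non-zero for all but finitely many primes $p\equiv3\pmod5$.
\item Let $X$ be a Calabi--Yau variety over $\Z_p$ of dimension $0<d<p$, with $p$ odd. Suppose that $p\nmid\chi(X)$ and that the Hasse invariant of $X$ modulo $p$ is non-zero. Then $Z_g$ is not nilpotent for $g=1+r(p-1)/2$ and any $r\geq2$.
\item If a field theory of dimension $d$ over $\F_3$ has a spherical lift, then $3$ divides $d\cdot\chi(\HH(A))$.
\end{enumerate}
\end{cor}

Throughout, the field theory is taken as given. That every smooth and proper Calabi--Yau algebra underlies one is the cobordism hypothesis \cite[Section 4.2]{L1}, which our proofs do not otherwise use. We also do not compare the integrals in Theorem \ref{THM:intro3} with the invariants of \cite{C2,CT}, which are defined in characteristic $0$ without reference to $\Mbar_g$.

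The closest earlier work is that of Rezchikov \cite{R}. He proves that the cyclotomic Frobenius carries the cap product to the equivariant $p$-fold cap product studied by Chen (see \cite{Ch}), and he explains this by a $p$-fold cover of a cylinder. Theorem \ref{THM:intro1} extends this idea from genus $0$ to all genera. The invertibility of $\Phi$ is a form of Kaledin's non-commutative Cartier isomorphism \cite{Ka}; see also \cite{LT,M}. Kontsevich, Schwarz and Vologodsky \cite{KSV} related the Frobenius of a threefold to its genus $0$ free energy, and higher genus is discussed in terms of Gopakumar--Vafa invariants in \cite{SV}. A classical relative of Theorem \ref{THM:intro3} is Katz's congruence between Bernoulli--Hurwitz numbers and the Hasse invariant \cite{Kz}. For Calabi--Yau manifolds, the divisibility in Corollary \ref{COR:intro}(3) is part of Gritsenko's congruence $24\mid d\chi$ \cite{G}.

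\section{Ribbon graphs, the Tate diagonal, and field theories}\label{SEC:prelim}

This section sets up known constructions in the form in which we use them. The point to note is that Hochschild complexes and Frobenius maps are defined with coefficients in an arbitrary bimodule.

\subsection{Co-inner products and ribbon graphs}

\begin{convention}
Let $\kk=\F_p$ and $C=\Z/p$. Differentials have degree $+1$, and $\HH_i(A)=H^{-i}(\HH(A))$. Algebras are unital and associative. We work in $\infty$-categories, writing $\wedge$ for the smash product of spectra and $\otimes$ for the derived tensor product over $\kk$. In particular, group actions and equivariant maps are homotopy coherent.

Put $\tH=H^\bullet(\kk^{tC})$. The map $H^j(BC;\kk)\to\widehat H^j$ is bijective for $j\geq0$. If $p$ is odd, then $\tH=\kk[u^{\pm1},\theta]/(\theta^2)$ with $|u|=2$ and $|\theta|=1$. For a real representation $V$ of $C$ we write $V=V^C\oplus V^\mov$. The Euler class of an oriented representation is denoted by $e(-)$.
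\end{convention}

For a finite set $I$, put $A^I=A^{\otimes I}$. If $M$ is an $A^I$-bimodule and $\pi$ is a permutation of $I$, let $M_\pi$ be $M$ with its right action twisted by $\pi$, so that $(M_\iota)_\pi=M_{\iota\pi}$. Define
\[
\mc H(M,\pi)=\HH(A^I,M_\pi),\qquad \mc H(\pi)=\mc H(A^I,\pi).
\]
The complex $\mc H(\pi)$ is a tensor product of copies of $\HH(A)$, one for each cycle of $\pi$.

\begin{defn}
A \emph{co-inner product} of degree $d$ on a dg algebra $A$ is a map of $A\otimes A$-bimodules $c:A\otimes A\to(A\otimes A)_\tau[d]$, where $\tau$ is the transposition.
\end{defn}

\begin{ex}\label{EX:coinner}\quad
\begin{enumerate}
\item Right multiplication by an element as in \eqref{EQ:coinner} is a co-inner product. More generally, the operations with two outputs of a $\mc V^{(d)}_\infty$-algebra form such a map, written on bar resolutions; see \cite{KTV}.
\item Taking the Hochschild complex in one of the two factors turns $c$ into a map of $A$-bimodules $\HH(A)\otimes A\to A[d]$. If $A$ is a smooth Calabi--Yau algebra with class $\omega\in\HH_d(A)$, then the inverse of its duality isomorphism is a co-inner product, and this map sends $\omega$ to the identity of $A$.
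\item Let $N$ be a closed connected $\kk$-oriented manifold of dimension $d$. Then (2) applies to $A=C_\bullet(\Omega N;\kk)$, see \cite{BD}, and $\HH(A)\simeq C_\bullet(LN;\kk)$.
\end{enumerate}
\end{ex}

\begin{defn}
A \emph{ribbon graph} $\Gamma=(I,\pi,\iota)$ consists of a finite set $I$ of half-edges, a permutation $\pi$, and an involution $\iota$ without fixed points. The cycles of $\pi$, $\iota$ and $\iota\pi$ are the vertices, edges and faces. We require each edge to be directed. Let $E$ be the set of edges, and put $L_\Gamma=\kk[d]^{\otimes E}$. One copy of $c$ for each edge gives a bimodule map $c_\Gamma:A^I\to A^I_\iota\otimes L_\Gamma$. The \emph{operation} of $\Gamma$ is
\[
O_\Gamma=\mc H(c_\Gamma,\pi):\mc H(\pi)\to\mc H(\iota\pi)\otimes L_\Gamma.
\]
It is equivariant for the automorphisms of $\Gamma$. We denote by $W_\Gamma$ the thickening of $\Gamma$ with a small disk removed around each vertex. This is a bordism with one incoming circle for each vertex and one outgoing circle for each face.
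\end{defn}

\subsection{The Tate diagonal and the Frobenius}

We use the following results of Nikolaus and Scholze \cite[III.1.1, III.3.1, III.3.6--III.3.8, IV.3.1]{NS}. The functor $X\mapsto(X^{\wedge C})^{tC}$ on spectra is exact. There is a unique lax symmetric monoidal transformation $X\to(X^{\wedge C})^{tC}$, which on a sphere is induced by the diagonal inclusion. More generally, let $\wt S$ be a finite free $C$-set with quotient $S$, and let $(X_s)_{s\in S}$ be spectra. Then there is a map
\begin{equation}\label{EQ:NS}
\bigwedge_{s\in S}X_s\to\Big(\bigwedge_{\tilde s\in\wt S}X_s\Big)^{tC}.
\end{equation}
It is lax monoidal for disjoint unions, and coherently natural for equivariant maps $\wt S\to\wt S'$ together with multilinear maps of spectra over $S\to S'$. By uniqueness, these maps are compatible with the automorphisms of $C$.

For a complex $V$ over $\kk$, let $\Delta:V\to(V^{\wedge C})^{tC}\to(V^{\otimes C})^{tC}$ be the composite map of spectra.

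\begin{lem}\label{LEM:Delta}
The map $\Delta$ is injective on cohomology. If $H^\bullet(V)$ is finite dimensional, then the $\tH$-linear extension $H^\bullet(V)\otimes\tH\to H^\bullet((V^{\otimes C})^{tC})$ is bijective.
\end{lem}
\begin{proof}
The extension is a transformation of cohomological functors. It is bijective for $V=\kk$ because $\Delta(1)=1$, and the second statement follows. The first follows from the second, since every non-zero class spans a direct summand of $V$.
\end{proof}

\begin{defn}\label{DEF:Frobenius}
A \emph{spherical lift} of $A$ is an associative ring spectrum $A_0$ with an equivalence of $\kk$-algebras $A_0\wedge\kk\simeq A$. Fix such a lift. Let $\wt I=I\times C$, let $\tilde\pi$ be a $C$-equivariant permutation of $\wt I$ which covers $\pi$, and let $M$ be an $A^I$-bimodule. Then $M^{\otimes C}$ is an $A^{\wt I}$-bimodule, and $C$ acts on $\mc H(M^{\otimes C},\tilde\pi)$.

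The complex $\mc H(M,\pi)$ is the realization of the simplicial spectrum $[n]\mapsto M\wedge(A_0^{\wedge I})^{\wedge n}$. Its factors are indexed by a simplicial set $S_\bullet$, namely the graph with one vertex and with edge set $I$. Let $\wt S_\bullet$ be the graph with vertex set $C$ and edge set $\wt I$, in which an edge $\tilde\imath$ joins the $C$-coordinates of $\tilde\imath$ and $\tilde\pi(\tilde\imath)$. This is a free $C$-cover of $S_\bullet$, and it indexes the Hochschild complex of $A_0^{\wedge\wt I}$ with coefficients in $(M^{\wedge C})_{\tilde\pi}$. We apply \eqref{EQ:NS} in each simplicial degree, pass to realizations, and compose with $M^{\wedge C}\to M^{\otimes C}$. The result is a map of spectra, natural in $M$,
\[
\varphi:\mc H(M,\pi)\to\mc H(M^{\otimes C},\tilde\pi)^{tC}.
\]
The \emph{Frobenius} is its $\tH$-linear extension on cohomology,
\[
\Phi:H^\bullet(\mc H(M,\pi))\otimes\tH\to H^\bullet\big(\mc H(M^{\otimes C},\tilde\pi)^{tC}\big).
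\]
\end{defn}

The basic case is that in which $I$ is a point, $M=A$, and $\tilde\pi$ is the translation $\gamma$ by $1\in C$. We then write $\varphi_A$ and $\Phi_A$. The complex $\mc H(\gamma)$ is the $p$-fold edgewise subdivision of $\HH(A)$. By construction, $\varphi_A$ is the cyclotomic Frobenius of $\THH(A_0)$ \cite[III.2]{NS} multiplied by $\Delta:\kk\to\kk^{tC}$.

\begin{lem}\label{LEM:Phi}\quad
\begin{enumerate}
\item For a complex $V$, the Frobenius of $M\otimes V$ satisfies $\Phi(x\otimes v)=\Phi(x)\otimes\Delta(v)$.
\item Let $\tilde\iota=\iota\times id$. The Frobenius for $(A^I_\iota,\tilde\pi)$ equals the Frobenius for $(A^I,\tilde\iota\tilde\pi)$.
\item For $M=A^I$, the map $\Phi$ does not depend on the trivialization of $\wt I\to I$, and it is the product of the maps belonging to the cycles of $\pi$.
\item For a cycle whose preimage consists of $p$ cycles, $\Phi$ is induced by $\Delta$. For a fixed point whose preimage is one cycle, $\Phi$ is $\Phi_A$ transported along an automorphism of $C$.
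\end{enumerate}
\end{lem}
\begin{proof}
Item (1) is the monoidality of \eqref{EQ:NS}.

For (2), we split the factor $M=(A_0^{\wedge I})_\iota\wedge\kk$ into its $|I|+1$ factors. This replaces $S_\bullet$ by the disjoint union of a point and the mapping torus of $\iota\pi$. Since $\tilde\iota$ preserves the $C$-coordinate, it replaces $\wt S_\bullet$ by the disjoint union of $C$ and the mapping torus of $\tilde\iota\tilde\pi$. The map $\varphi$ is unchanged, because \eqref{EQ:NS} is natural for the map which collects the factors again. The new description involves only the $C$-set $\wt I$ and the permutation $\tilde\iota\tilde\pi$. This proves (2) and, with monoidality, (3).

In the first case of (4) we may choose the trivialization so that $\tilde\pi=\pi\times id$. Then $\varphi$ is $\Delta$ in each simplicial degree, and hence, by naturality of $\Delta$, on the realization. In the second case $\tilde\pi$ is the translation by some generator of $C$.
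\end{proof}

The next proposition is known in several versions \cite{Ka,LT,M}. We give the standard argument.

\begin{prop}\label{PROP:Cartier}
If $A$ is smooth and proper, then $\Phi_A:\HH_\bullet(A)\otimes\tH\to H^\bullet(\HH(A)^{tC})$ is bijective. In particular, the Tate spectral sequence of $\HH(A)$ degenerates.
\end{prop}
\begin{proof}
The functor $M\mapsto\mc H(M^{\otimes C},\gamma)^{tC}$ on $A$-bimodules is exact. Indeed, a cofiber sequence $M'\to M\to M''$ gives a finite equivariant filtration of $\mc H(M^{\otimes C},\gamma)$. Its extreme graded pieces come from $M'$ and $M''$, and the others are induced from the trivial group. Thus $\Phi$ is a transformation of cohomological functors of $M$.

For the free bimodule $M=A\otimes A$, the inclusion of $A\otimes1$ into the $0$-simplices gives equivalences $A\simeq\mc H(M,id)$ and $A^{\otimes C}\simeq\mc H(M^{\otimes C},\gamma)$. They identify $\varphi$ with $\Delta$, so $\Phi$ is bijective by Lemma \ref{LEM:Delta} and properness. By smoothness, $A$ lies in the thick subcategory generated by $A\otimes A$. The degeneration follows by comparing dimensions.
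\end{proof}

Spherical lifts are supplied by obstruction theory; compare \cite{Ka,R}.

\begin{lem}\label{LEM:lift}
Let $B$ be a dg algebra over $\Z_p$ which is perfect as a complex, and let $A$ be its reduction modulo $p$. If $H^i(A)=0$ for $i\geq2p-1$ and $\HH^i(A)=0$ for $i\geq2p$, then $A$ has a spherical lift. If $B$ has an additional grading by a finite abelian group, the lift can be chosen graded.
\end{lem}
\begin{proof}
Let $R_n$ be the $n$th Postnikov truncation of the $p$-complete sphere, and let $P_n=\pi_nR_n$. Then $R_n=\Z_p$ for $n<2p-3$, and $R_n\to R_{n-1}$ is a square-zero extension by $P_n[n]$ \cite[7.4.1]{L2}. Suppose that $B$ has been lifted to a bounded below $R_{n-1}$-algebra. The obstruction to lifting it to $R_n$ lies in the bimodule group $\mathrm{Ext}^{n+2}(J,B\otimes_{\Z_p}P_n)$, where $J$ is the fiber of the multiplication of $B$. This group sits in an exact sequence between
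\[
H^{n+2}(B\otimes_{\Z_p}P_n)\quad\text{and}\quad\HH^{n+3}(B,B\otimes_{\Z_p}P_n).
\]
Since $P_n$ is a finite $p$-group, $B\otimes_{\Z_p}P_n$ has a finite filtration by copies of $A$. Hence both groups vanish for $n\geq2p-3$. The connectivity of the maps between successive lifts tends to infinity, so their inverse limit is a spherical lift. The same proof works in graded spectra.
\end{proof}

For example, let $X$ be smooth and projective of dimension $d<p$ over $\Z_p$, with $\mc O(1)$ very ample. The lemma applies to the derived endomorphism algebra of the generator $\bigoplus_{i=0}^d\mc O(i)$, because $H^{>d}(A)=0$ and $\HH^{>2d}(A)=0$.

\subsection{Field theories}

Let $\Lambda$ be $\kk$ or $\Z_p$. For an oriented $2$-dimensional bordism $W$ from $Y$ to $Y'$, let $L(W)$ be the graded determinant line of $H_\bullet(W,Y;\Lambda)$. We normalize it so that a cell structure on $(W,Y)$ writes $L(W)$ as a tensor product, with a factor $\Lambda[1]$ for each $1$-cell and a factor $\Lambda[-1]$ for each $0$-cell and $2$-cell. These lines are multiplicative under gluing. For a closed connected surface, we trivialize the line by the point class, the fundamental class, and the symplectic orientation of $H_1$.

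\begin{defn}
A \emph{field theory of dimension $d$} over $\Lambda$ is a symmetric monoidal functor $Z$ from the $(\infty,2)$-category of oriented bordisms to that of dg algebras, bimodules and bimodule maps, twisted by $L^{\otimes d}$. The twist means that $W$ is sent to a map $Z(Y)\to Z(Y')\otimes L(W)^{\otimes d}$; see \cite[Section 4.2]{L1} and \cite{C1}. A spherical lift of $Z$ is a spherical lift of the algebra $A=Z(pt)$.
\end{defn}

We recall the standard consequences of this definition. The algebra $A$ is smooth and proper, and $Z(S^1)=\HH(A)$. Closed surfaces of genus $g$ give a class $Z_g\in H^{2d(g-1)}(B\mathrm{Diff}^+(\Sigma_g);\Lambda)$. For $g\geq2$ this is a class on the stack $\mc M_g$.

Now let $\Lambda=\kk$. The pair of pants makes $\bH=H^\bullet(\HH(A)[-d])$ a graded commutative algebra. Its unit $\omega$ is the value of the disk, and the cap product with $\omega$ is an isomorphism of algebras $\HH^\bullet(A)\cong\bH$. Inserting $y\in\bH$ in place of a disk in a closed surface of genus $h$ gives a number $\langle y\rangle_h$, which vanishes unless $|y|=2d(1-h)$. Inserting $y_1,\dots,y_r$ in place of $r$ disks gives $\langle y_1\cdots y_r\rangle_h$. The pairing $\langle yy'\rangle_0$ is non-degenerate, and $\langle\omega\rangle_1=\pm\chi$, where $\chi=\sum_i(-1)^i\dim\HH_i(A)$.

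\begin{defn}\label{DEF:s}
Let $p$ be odd, and let $Z$ be a field theory over $\kk$ with a spherical lift. The mapping torus of $\gamma$ bounds a disk $D$ on which $C$ acts by rotations. We normalize $u$ to be the Euler class of the tangent plane at the center of $D$. The equivariant map $Z(D)$ defines a class $\sigma\in H^0((\mc H(\gamma)[-d])^{tC})$. Using Proposition \ref{PROP:Cartier}, we set
\[
s=\Phi_A^{-1}(\sigma)\in(\bH\otimes\tH)^0.
\]
We write $s(u)=\sum_is_iu^{-i}$, with $s_i\in\bH^{2i}$, for the reduction of $s$ modulo $\theta$.
\end{defn}

If $\bH^{<0}=0$, then $\omega$ has a unique equivariant refinement. In this case $s$ depends only on $A_0$ and $\omega$.

\section{Surfaces with a symmetry of order $p$}\label{SEC:covers}

We first compare the operation of a ribbon graph with that of a cover. We then fill in disks to obtain the formula for closed surfaces.

\subsection{Covers of ribbon graphs}

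\begin{defn}
A \emph{$C$-cover} of $\Gamma=(I,\pi,\iota)$ is a ribbon graph $\wt\Gamma=(\wt I,\tilde\pi,\tilde\iota)$ with a $C$-action which is free on $\wt I$, preserves the directions of the edges, and has quotient $\Gamma$. A vertex or face of $\Gamma$ is \emph{branched} if it has only one preimage.
\end{defn}

Such covers correspond to principal $C$-bundles $W_{\wt\Gamma}\to W_\Gamma$. Note that $L_{\wt\Gamma}=L_\Gamma^{\otimes C}$. The following is Theorem \ref{THM:intro1}.

\begin{thm}\label{THM:square}
Let $A$ have a co-inner product and a spherical lift, and let $\wt\Gamma$ be a $C$-cover of $\Gamma$. Then
\[
O_{\wt\Gamma}^{tC}\circ\Phi=(\Phi\otimes\Delta)\circ O_\Gamma
\]
as maps $H^\bullet(\mc H(\pi))\otimes\tH\to H^\bullet\big((\mc H(\tilde\iota\tilde\pi)\otimes L_{\wt\Gamma})^{tC}\big)$.
\end{thm}
\begin{proof}
Choose a lift of each edge of $\Gamma$. This gives a trivialization $\wt I=I\times C$ in which $\tilde\iota=\iota\times id$ and $c_{\wt\Gamma}=c_\Gamma^{\otimes C}$. By Lemma \ref{LEM:Phi}(3) we may compute $\Phi$ in this trivialization. The naturality of $\varphi$ for the bimodule map $c_\Gamma:A^I\to A^I_\iota\otimes L_\Gamma$ says that
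\[
\mc H(c_\Gamma^{\otimes C},\tilde\pi)^{tC}\circ\varphi\simeq\varphi\circ\mc H(c_\Gamma,\pi).
\]
By Lemma \ref{LEM:Phi}(1) and (2), the map $\varphi$ on the right induces $\Phi\otimes\Delta$.
\end{proof}

Thus a non-zero operation of genus $0$ forces non-zero operations of arbitrarily high genus.

\begin{cor}
Let $N$ be a closed connected $\kk$-oriented manifold. Let $r\geq2$, with $r$ even if $p=2$. There is a ribbon graph with a $C$-action, of genus $(r-2)(p-1)/2$, whose operation
\[
C_\bullet(LN;\kk)^{\otimes r}\to C_\bullet(LN;\kk)^{\otimes p}\otimes L_{\wt\Gamma}
\]
is non-zero on Tate cohomology. For $p=2$, every genus occurs.
\end{cor}
\begin{proof}
Let $\Gamma$ be the star with $r-1$ edges. Choose non-zero monodromies at its $r$ vertices with sum $0$. In the resulting cover all vertices are branched and the face is not, and the genus is given by the Riemann--Hurwitz formula. By Example \ref{EX:coinner}, inserting $\omega$ at the leaves turns $O_\Gamma$ into the identity, so there is a class $x$ with $O_\Gamma(x)\neq0$. We use the spherical lift $\Sigma^\infty_+\Omega N$. Theorem \ref{THM:square} and Lemma \ref{LEM:Phi}(4) give $O_{\wt\Gamma}^{tC}(\Phi x)=\Delta(O_\Gamma x)$, which is non-zero by Lemma \ref{LEM:Delta}.
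\end{proof}

Non-trivial higher operations for particular manifolds were found earlier by Wahl \cite{W}.

\subsection{The fixed point formula}

From now on $p$ is odd. Let $C$ act faithfully on a closed connected oriented surface $\Sigma$ of genus $g$, with fixed points $x_1,\dots,x_r$ and with quotient $\Sigma'$ of genus $h$. Put
\[
u_j=e(T_{x_j}\Sigma),\qquad\lambda=e\big(H_1(\Sigma;\R)^\mov\big),
\]
where $H_1(\Sigma;\R)^\mov$ has its symplectic orientation. These classes are non-zero multiples of $u$ and of $u^{g-h}$, respectively. We restate Theorem \ref{THM:intro2}.

\begin{thm}\label{THM:fixed}
For a field theory $Z$ of dimension $d$ over $\kk$ with a spherical lift,
\[
Z_g|_{BC}=\lambda^d\cdot\langle s(u_1)\cdots s(u_r)\rangle_h.
\]
\end{thm}

The proof uses a cell decomposition adapted to the cover. Choose a point $v\in\Sigma'$ which is not a branch point. Let $\Gamma\subset\Sigma'$ consist of $2h$ loops at $v$ and one arc from $v$ to each branch point, chosen so that the complement of $\Gamma$ is a disk. Direct the edges arbitrarily. The preimage $\wt\Gamma\subset\Sigma$ is a $C$-cover of $\Gamma$. Its branched vertices are the $r$ branch points, which are univalent in $\Gamma$, and the face is not branched.

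The graphs define cell structures on $\Sigma'$ and $\Sigma$, and hence factorizations of the determinant lines. Let
\[
\delta:L(\Sigma')^{\otimes d}\to\big(L(\Sigma)^{\otimes d}\big)^{tC}
\]
be the map which applies $\Delta$ to the factors belonging to $v$, the edges and the face, and leaves the shifts belonging to the branch points unchanged. We need two claims, whose proofs we postpone.

\begin{claim}\label{CLM:graph}
There is a co-inner product on $A=Z(pt)$ such that $Z(W_\Gamma)\simeq O_\Gamma$ for every ribbon graph $\Gamma$, equivariantly for the automorphisms of $\Gamma$.
\end{claim}

\begin{claim}\label{CLM:Euler}
In the trivializations of the determinant lines of closed surfaces, $\delta(1)=\lambda^d$.
\end{claim}

\begin{proof}[Proof of Theorem \ref{THM:fixed}, assuming Claims \ref{CLM:graph} and \ref{CLM:Euler}]
The surface $\Sigma$ is the union of three invariant pieces: disks around the vertices of $\wt\Gamma$, the bordism $W_{\wt\Gamma}$, and disks inside the faces. Let $\sigma_j$ be the equivariant value of $Z$ on the disk around $x_j$. Let $\omega$ and $\varepsilon$ be the values of $Z$ on the disks in $\Sigma'$ around $v$ and inside the face. The $p$ disks above each of these two are permuted freely. Therefore, by Claim \ref{CLM:graph}, the class $Z_g|_{BC}$ is the equivariant map
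\begin{equation}\label{EQ:decomposition}
\varepsilon^{\otimes C}\circ O_{\wt\Gamma}\circ\big(\sigma_1\otimes\dots\otimes\sigma_r\otimes\omega^{\otimes C}\big).
\end{equation}
We evaluate this map in Tate cohomology.

Let $\Phi_j$ be the Frobenius of the $j$th branched vertex. We first replace $\sigma_j$ by $\Phi_j(y_j)$, where $y_j\in\bH\otimes\tH$ is any element of even degree. The naturality of $\Delta$ gives $\omega^{\otimes C}=\Delta(\omega)$. By Lemma \ref{LEM:Phi}(3) and (4), the input of $O_{\wt\Gamma}$ is then $\Phi(y)$, where $y=y_1\otimes\dots\otimes y_r\otimes\omega$.

By Theorem \ref{THM:square}, the output is the Frobenius of $O_\Gamma(y)$. The face is not branched, so this Frobenius is given by $\Delta$, and $\varepsilon^{\otimes C}\circ\Delta=\Delta\circ\varepsilon$, again by naturality. The Tate diagonals of the lines which occur in these three steps make up $\delta$. The result is therefore $\delta(\varepsilon(O_\Gamma(y)))$, with $\delta$ extended linearly over $\tH$.

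Now Claim \ref{CLM:graph} shows that $\varepsilon(O_\Gamma(y))$ is the value of $\Sigma'$ with the insertions $y_1,\dots,y_r$. Together with Claim \ref{CLM:Euler}, we obtain
\begin{equation}\label{EQ:insertions}
\big(\varepsilon^{\otimes C}\circ O_{\wt\Gamma}\big)^{tC}\big(\Phi_1(y_1)\otimes\dots\otimes\Phi_r(y_r)\otimes\omega^{\otimes C}\big)=\lambda^d\langle y_1\cdots y_r\rangle_h.
\end{equation}

The disk around $x_j$ is the disk $D$ of Definition \ref{DEF:s}, with its action changed by the automorphism $\alpha_j$ of $C$ for which $\alpha_j^*u=u_j$. The same automorphism transports $\Phi_A$ to $\Phi_j$. Hence $\sigma_j=\Phi_j(y_j)$ for $y_j=(id\otimes\alpha_j^*)(s)$, and $y_j\equiv s(u_j)$ modulo $\theta$. Reduction modulo $\theta$ is a ring homomorphism which is injective on the even part of $\tH$. Since $Z_g$ has even degree, the theorem follows from \eqref{EQ:decomposition} and \eqref{EQ:insertions}.
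\end{proof}

\begin{proof}[Proof of Claim \ref{CLM:graph}]
Let $P_I$ be the object of the bordism category which consists of one positive point for each element of $I$. The symmetric structure assigns to a permutation $\pi$ an endomorphism $[\pi]$ of $P_I$, and $Z([\pi])=A^I_\pi$. Attaching a band to two parallel oriented intervals gives the saddle, a $2$-morphism $b:[id]\to[\tau]$. Relative to its source it has a single $1$-cell, which is oriented by the order of the two points. Thus $c=Z(b)$ is a co-inner product of degree $d$.

Since $P_I$ is dualizable, there is a trace functor from endomorphisms of $P_I$ to endomorphisms of the empty set. It sends $[\pi]$ to the mapping torus of $\pi$. It sends the $2$-morphism $b^{\sqcup E}\circ[\pi]:[\pi]\to[\iota\pi]$ to the cylinder on this mapping torus with one band attached for each edge, and this is $W_\Gamma$. The construction uses only $b$, the symmetric monoidal structure and duals, and it is functorial for isomorphisms of ribbon graphs. It is therefore preserved by $Z$. The trace of a bimodule is its Hochschild complex, so $Z(W_\Gamma)\simeq\mc H(c_\Gamma,\pi)$.
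\end{proof}

\begin{proof}[Proof of Claim \ref{CLM:Euler}]
Let $V_i$ be the space of real cellular $i$-chains of $\Sigma$, and consider the virtual representation $V=V_1-V_0-V_2$. The transfer identifies the cellular complex of $\Sigma'$ with the invariant part of that of $\Sigma$. Thus $L(\Sigma)=\kk\wedge S^V$ and $L(\Sigma')=\kk\wedge S^{V^C}$.

The Tate diagonal of a sphere is the inclusion of the fixed points of its $p$th smash power. Under the Thom isomorphism it becomes the Euler class of the moving part. By multiplicativity the same holds for spheres of negative dimension. Hence $\delta(1)=e(V^\mov)^d$, where $V^\mov$ is oriented by comparing the orientations of $V$ and $V^C$ which trivialize the two lines. All moving parts have even dimension, so the order of the summands does not matter.

The cellular complex is the sum of its invariant and moving parts, and $C$ acts trivially on $H_0$ and $H_2$. Therefore $V^\mov=H_1(\Sigma;\R)^\mov$. The transfer sends the point class and the fundamental class to positive multiples of those of $\Sigma$, and it multiplies the intersection form by $p$. Since $H_1^C$ and $H_1^\mov$ are orthogonal, the induced orientation of $H_1^\mov$ is the symplectic one.
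\end{proof}

\section{Arithmetic consequences}\label{SEC:consequences}

We apply Theorem \ref{THM:fixed} to three kinds of surfaces. A torus with a rotation gives a congruence for the Euler characteristic, branched covers of a torus give the Hasse invariant, and covers of the sphere with three branch points give Theorem \ref{THM:intro3}.

\subsection{The Euler characteristic and the Hasse invariant}

\begin{prop}
Let $Z$ be a field theory of dimension $d$ over $\F_3$ with a spherical lift. If $3\nmid d$, then $\chi\equiv0\pmod3$. If $d=3n$, then $\chi\equiv\pm\langle s_n^3\rangle_0\pmod3$.
\end{prop}
\begin{proof}
The rotation of order $3$ of the hexagonal torus has three fixed points, and its quotient is a sphere. For a suitable generator we have $u_1=u_2=u_3=\lambda=u$. The $s_i$ commute, so in characteristic $3$ Theorem \ref{THM:fixed} gives
\[
\pm\chi=u^d\langle s(u)^3\rangle_0=\sum_i\langle s_i^3\rangle_0\,u^{d-3i}.
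\]
The $i$th term vanishes unless $6i=2d$.
\end{proof}

This proves Corollary \ref{COR:intro}(3). For example, let $d=2$ and $\bH^{<0}=0$, so that $\HH^{>4}(A)=0$. If $A$ lifts to $\Z_3$ and $H^{\geq5}(A)=0$, then Lemma \ref{LEM:lift} applies and $3\mid\chi$. For algebraic surfaces, this divisibility comes from Noether's formula.

For the rest of this subsection assume that $d>0$, $\bH^{<0}=0$ and $\bH^0=\kk\omega$. Then $s_0=\Ha\cdot\omega$ for a scalar $\Ha\in\kk$. We check that this is the Hasse invariant, at least as far as its vanishing is concerned.

\begin{lem}\label{LEM:Hasse}
Suppose that $A$ is Morita equivalent to the category of perfect complexes on a smooth, projective, geometrically connected variety $X$ of dimension $d$ with trivial canonical bundle. Then $\Ha\neq0$ if and only if the Frobenius of $H^d(X,\mc O)$ is non-zero.
\end{lem}
\begin{proof}
The complex $\HH(A)\simeq\HH(X)$ has cohomology in degrees at most $d$, and its top group is the line $\bH^{2d}=H^d(X,\mc O)$. Let $y$ span this line. Let $\beta:\HH(A)\to\kk[-d]$ be the equivariant value of the rotating disk, now with incoming boundary. We apply \eqref{EQ:insertions} to the rotation of the sphere, with $y$ inserted at one pole and the disk left in place at the other. This gives
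\[
\beta^{tC}(\varphi_A(y))=\langle y\cdot s(-u)\rangle_0=\Ha\cdot\langle y\rangle_0,
\]
and $\langle y\rangle_0\neq0$. We compute the left-hand side in another way.

An equivariant map $\HH(A)\to\kk[-d]$ is determined by its effect on top cohomology. So, up to a non-zero scalar, $\beta$ is the composite $\HH(X)\to R\Gamma(X,\mc O)\to H^d(X,\mc O)[-d]$. Next, we have $\THH(X)\simeq\THH(A_0)\wedge\THH(\kk)$, and $\varphi_A$ is the composite
\[
\HH(X)\to\THH(X)\to\THH(X)^{tC}\to\HH(X)^{tC},
\]
whose first map is induced by $\kk\to\THH(\kk)$. This first map is bijective on top cohomology, as is the map $R\Gamma(X,\mc O)\to\THH(X)$. Thus $\beta^{tC}\circ\varphi_A$ is computed on $H^d(X,\mc O)$ by the map of sheaves
\[
\mc O\to\THH(\mc O)\to\THH(\mc O)^{tC}\to\mc O^{tC}.
\]
This map factors through the connective cover of $\mc O^{tC}$, and it induces $f\mapsto f^p$ on $\pi_0$ \cite[IV.1.2, IV.2.3]{NS}. The higher homotopy sheaves do not contribute to $H^d$, since $X$ has dimension $d$. The result is the Frobenius of $H^d(X,\mc O)$.
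\end{proof}

\begin{prop}\label{PROP:Hasse}
In the situation of Theorem \ref{THM:fixed}, we have $Z_g|_{BC}=0$ if $h\geq2$, and
\[
Z_g|_{BC}=\pm\chi\cdot\Ha^r\cdot\lambda^d\quad\text{if }h=1.
\]
If $\chi\cdot\Ha\neq0$ in $\kk$, then $Z_g\in H^\bullet(\mc M_g;\kk)$ is not nilpotent for $g=1+r(p-1)/2$ and any $r\geq2$.
\end{prop}
\begin{proof}
The functional $\langle-\rangle_h$ is supported in degree $2d(1-h)$. It therefore vanishes for $h\geq2$, and for $h=1$ it sees only $s_0^r$. For each $r\geq2$ there are $r$ non-zero elements of $C$ with sum $0$, and hence a $C$-cover of the torus with $r$ branch points. This cover has the stated genus, and $\lambda$ is not nilpotent.
\end{proof}

Together with Lemmas \ref{LEM:lift} and \ref{LEM:Hasse}, this proves Corollary \ref{COR:intro}(2). It applies, for instance, to projective K3 surfaces over $\Z_p$ with ordinary reduction and $p\geq5$.

\subsection{Denominators of free energies}

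Let $g\geq2$ and $n=3g-3$. We regard $\Mbar_g$ as a compact complex orbifold of dimension $n$, and we write $G_x$ for the automorphism group of a point $x$. The following facts are classical.

\begin{lem}\label{LEM:curves}
If $p>2g+1$, then $p$ does not divide any $|G_x|$. If $p=2g+1$, let $\mc S$ be the set of points with $p\mid|G_x|$. Then the following hold.
\begin{enumerate}
\item Each $x\in\mc S$ is a smooth curve $\Sigma$, and $p^2\nmid|G_x|$. Each subgroup $C\subset G_x$ has three fixed points and quotient $\mathbb P^1$.
\item The set $\mc S$ is finite, and $\sum_{x\in\mc S}p/|G_x|\equiv-1/3\pmod p$.
\item In the notation of Theorem \ref{THM:fixed}, we have $u_1^{-1}+u_2^{-1}+u_3^{-1}=0$ and
\[
e(T_x\Mbar_g)=(-1)^g\lambda^3/(u_1u_2u_3).
\]
\end{enumerate}
\end{lem}
\begin{proof}
The automorphism group of a stable curve acts faithfully on its generalized Jacobian $J$ \cite[Theorem 1.13]{DM}, and hence on $H_1(J;\Q)$. This space has dimension at most $2g$, with equality only for curves of compact type. A faithful rational representation of $C$ has dimension at least $p-1$. This proves the first statement.

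Let $p=2g+1$ and $C\subset G_x$. Then the curve is of compact type, and $H_1(J;\Q)\cong\Q(\zeta_p)$ is irreducible. A singular curve of compact type has at least $2$ and at most $g<p$ components of positive genus. Each of them would be preserved by $C$, contradicting irreducibility. So the curve is smooth. A subgroup of order $p^2$ containing $C$ would be abelian and would embed in $\Q(\zeta_p)^\times$, which is impossible. The quotient has genus $0$ because $H_1$ has no invariants, and the Riemann--Hurwitz formula gives $r=3$. This proves (1).

Curves with a $C$-action and an ordering of the three fixed points are classified by their monodromies. These are triples $(a_1,a_2,a_3)$ of non-zero elements of $C$ with sum $0$, and there are $(p-1)(p-2)$ of them. If $G_x$ has $\nu_x$ Sylow $p$-subgroups, then there are $6(p-1)\nu_x$ ways to choose an injection $C\to G_x$ and an ordering. The group $G_x$ acts on these choices with stabilizers of order $p$, since an automorphism of $\mathbb P^1$ which fixes three points is trivial. Counting orbits gives
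\[
\sum_{x\in\mc S}\nu_x\cdot\frac p{|G_x|}=\frac{p-2}6.
\]
As $\nu_x\equiv1\pmod p$, we obtain (2).

The element $a_j$ rotates $T_j=T_{x_j}\Sigma$ by the angle $2\pi/p$. So $a_ju_j$ does not depend on $j$, and $\sum u_j^{-1}=0$. Let $K$ be the canonical bundle, let $\mathbb E=H^0(K)$, and let $\rho$ be the sum of the non-trivial complex characters of $C$. Put $R=x_1+x_2+x_3$, and let $F$ be a free orbit. The bundle $K(R)$ is the pullback of the logarithmic canonical bundle of $\mathbb P^1$, which has degree $1$. Thus $K(R)\cong\mc O(F)$ equivariantly, and $K^2(R)\cong K(F)$. Restricting $K(F)$ to $F$ and to $R$, we get in the representation ring
\[
H^0(K(F))=\mathbb E+\rho,\qquad H^0(K^2)=H^0(K(F))-T_1^*-T_2^*-T_3^*.
\]
The tangent space $T_x\Mbar_g$ is dual to $H^0(K^2)$. Moreover, $\mathbb E^*=H_1(\Sigma;\R)$ as oriented representations, and $\rho=H^1(\Sigma;\mathbb C)=\mathbb E+\mathbb E^*$. Hence $e(\mathbb E^*)=\lambda$ and $e(\rho)=(-1)^g\lambda^2$, which gives (3).
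\end{proof}

The next lemma localizes the fractional part of an integral, in the manner of Brown's formula for Euler characteristics \cite{B}. Note that $H^{2n}(BC;\Z_p)=H^{2n}(BC;\kk)$ is generated by $e(T_x\Mbar_g)$.

\begin{lem}\label{LEM:fractional}
Let $p\geq2g+1$ and $\Omega\in H^{2n}(\Mbar_g;\Z_p)$. For $x\in\mc S$ choose a subgroup $C\subset G_x$ and an integer $m_x$ with $\Omega|_{BC}=m_x\,e(T_x\Mbar_g)$. Then
\[
\int_{\Mbar_g}\Omega\equiv\sum_{x\in\mc S}\frac{m_x}{|G_x|}\pmod{\Z_p},
\]
where the sum is empty if $p>2g+1$. Moreover, every class in $H^{2n}(\mc M_g;\Z_p)$ extends to $\Mbar_g$.
\end{lem}
\begin{proof}
Let $[x]\in H^{2n}(\Mbar_g;\Z_p)$ be the Thom class of $BG_x\subset\Mbar_g$. It has integral $1/|G_x|$. It restricts to $e(T_x\Mbar_g)$ at $x$, and to zero at all other points. Restriction from $G_x$ to its Sylow subgroup $C$ is injective on cohomology with coefficients in $\Z_p$. So $\Omega-\sum m_x[x]$ vanishes on $\coprod_{x\in\mc S}BG_x$, and it comes from the cohomology of $\Mbar_g$ relative to this substack.

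All other automorphism groups have order prime to $p$. This relative cohomology is therefore that of the coarse space relative to the finite set $\mc S$. In degree $2n$ it is generated by the class of a general point, whose integral lies in $\Z_p$. This proves the congruence.

The same argument shows that a class in $H^{2n}(\mc M_g;\Z_p)$ differs from a sum $\sum m_x[x]$ by a class from the coarse space of $\mc M_g$. That space is an irreducible non-compact variety of dimension $n$, so its cohomology vanishes in degree $2n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:intro3}]
An extension exists by Lemma \ref{LEM:fractional}. Let $\Omega$ be any extension, and let $x\in\mc S$. The curve $x$ is smooth, so $\Omega|_{BC}=Z_g|_{BC}$. Put $z_j=u_j^{-1}$. Since $s_i=0$ for $i<0$ and $\langle-\rangle_0$ is supported on $\bH^6$, Theorem \ref{THM:fixed} gives
\[
\Omega|_{BC}=\lambda^3\Big\langle s_0^2s_3\sum_jz_j^3+s_0s_1s_2\sum_{i\neq j}z_i^2z_j+s_1^3\,z_1z_2z_3\Big\rangle_0.
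\]
The relation $z_1+z_2+z_3=0$ implies $\sum_jz_j^3=3z_1z_2z_3$ and $\sum_{i\neq j}z_i^2z_j=-3z_1z_2z_3$. Setting $Q=\langle3s_0^2s_3-3s_0s_1s_2+s_1^3\rangle_0$, we find
\[
\Omega|_{BC}=Q\cdot\frac{\lambda^3}{u_1u_2u_3}=(-1)^gQ\cdot e(T_x\Mbar_g)
\]
by Lemma \ref{LEM:curves}(3). Thus $m_x\equiv(-1)^gQ$ for every $x\in\mc S$. Lemmas \ref{LEM:fractional} and \ref{LEM:curves}(2) now show that $p\int\Omega$ lies in $\Z_p$ and is congruent to $(-1)^{g+1}Q/3$.
\end{proof}

If $s_0$ is invertible, the cubic in Theorem \ref{THM:intro3} is $s_0^3$ times the coefficient of $u^{-3}$ in $\log(s(u)/s_0)$.

The following comparison with mirror symmetry is only a plausibility check. In the Gopakumar--Vafa formula, a genus $0$ invariant $n_\beta$ contributes
\[
(-1)^{g-1}\frac{B_{2g}}{2g\,(2g-2)!}\;n_\beta\sum_{j\geq1}j^{2g-3}q^{j\beta}
\]
to the genus $g$ free energy. For $p=2g+1$, multiplying by $p$ gives $(-1)^g\,2n_\beta\sum_{p\nmid j}q^{j\beta}/j^3$ modulo $p$. This is the $p$-adic trilogarithm which appears in the Frobenius matrix in \cite{KSV}.

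\subsection{The Fermat quintic}

Finally, we show that the pole in Theorem \ref{THM:intro3} does occur. Let $X$ be the quintic $x_1^5+\dots+x_5^5=0$ over $\Z[1/5]$, and let $B$ be the derived endomorphism algebra of $\bigoplus_{i=0}^3\mc O(i)$. The following is Corollary \ref{COR:intro}(1).

\begin{prop}
For all but finitely many primes $p\equiv3\pmod5$, the following holds with $g=(p-1)/2$. If $Z$ is a field theory of dimension $3$ over $\Z_p$ with $Z(pt)=B\otimes_\Z\Z_p$, then $Z_g\neq0$, and for each extension $\Omega$ of $Z_g$ the number $\int\Omega$ has $p$-adic valuation $-1$.
\end{prop}
\begin{proof}
The action of the group scheme $\mu_5^5$ grades $B$ by $(\Z/5)^5$. Put $w=(1,1,1,1,1)$. In characteristic $0$, the residue description of the cohomology of a hypersurface \cite{CG} gives the following facts. The class $\omega$ has weight $w$. The weight $2w$ part of $\HH_\bullet(X)$ is a line in $H^1(X,\Omega^2)$. It is spanned by the contraction of $\omega$ with the Kodaira--Spencer class $\kappa\in H^1(X,T_X)=\HH^2(X)$ of the deformation by $x_1\cdots x_5$. Lastly, $\kappa^3\neq0$, because $(x_1\cdots x_5)^3$ spans the socle of the Jacobian ring. These facts remain true modulo all but finitely many primes.

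Let $p\equiv3\pmod5$ be such a prime, with $p>5$. By Lemma \ref{LEM:lift}, the reduction $A$ of $B$ has a graded spherical lift. The cyclotomic Frobenius of a graded ring spectrum multiplies weights by $p$; see \cite[Appendix A]{AMMN}. The class $\sigma$ comes from the unique equivariant refinement of $\omega$, so it has weight $w$. It is non-zero because the Tate spectral sequence degenerates (Proposition \ref{PROP:Cartier}).

Since $2p\equiv1\pmod5$, it follows that $s=\Phi_A^{-1}(\sigma)$ is a non-zero element of weight $2w$. Thus $s=s_1u^{-1}$, where $s_1$ corresponds to a non-zero multiple of $\kappa$. The right-hand side of Theorem \ref{THM:intro3} is $\pm\frac13\langle s_1^3\rangle_0$, which is non-zero.
\end{proof}

At primes $p<2g+1$, curves with an automorphism of order $p$ come in families and meet the boundary of $\Mbar_g$. Theorem \ref{THM:fixed} computes the partition function at each smooth member of such a family, but this no longer determines the fractional part of the integral.

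\begin{question}
Is there a version of Theorem \ref{THM:fixed} for families of stable curves which determines the free energies modulo $\Z_p$ for all $g$?
\end{question}

\begin{question}
Is $d\chi$ divisible by $8$ for a field theory of dimension $d$ over $\Z_2$ whose algebra lifts to the $2$-complete sphere?
\end{question}

\end{document}
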